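\documentclass[a4paper,11pt,reqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label={\normalfont(\alph*)},topsep=4pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\blambda}{\boldsymbol\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{Eigenvalue asymptotics of the two-dimensional Anderson Hamiltonian by Gaussian isoperimetry}
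\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chouk and van Zuijlen proved that each Dirichlet eigenvalue of the Anderson Hamiltonian with white noise potential on $[0,L]^2$ grows almost surely like $\chi\log L$, where $\chi$ is the best constant in Ladyzhenskaya's inequality. We give a short proof of their theorem, including the construction of the eigenvalues. The large deviation principle for the enhanced noise is replaced by the Gaussian isoperimetric inequality in finite dimensions, so that a second moment bound on the renormalised term suffices.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\xi$ be white noise on the plane and let $\beta>0$. After subtraction of an infinite constant, the Anderson Hamiltonian $\Delta+\beta\xi$ on $[0,L]^2$ has Dirichlet eigenvalues $\lambda_1(L)\ge\lambda_2(L)\ge\cdots$. Their growth in $L$ was determined by Chouk and van Zuijlen \cite[Theorem 2.8]{CvZ}: for every $n\in\N$, along any unbounded countable set of side lengths,
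\begin{align*}
\lim_{L\to\infty}\frac{\lambda_n(L)}{\log L}=\beta^2\chi\qquad\text{almost surely}.
\end{align*}
Here $\chi$ is the best constant in Ladyzhenskaya's inequality
\begin{align}\label{eqn:lady}
\|f\|_4^4\le\chi\,\|\nabla f\|_2^2\,\|f\|_2^2\qquad(f\in H^1(\R^2)).
\end{align}
This paper gives a simpler proof of that theorem in its full generality.

\subsection{Main challenge and literature}

A box of side $L$ splits into about $L^2$ boxes of fixed size. The task is therefore to find the exact exponential rate of the upper tail of $\lambda_1$ on a fixed box. When no renormalisation is needed, $\lambda_1$ is the supremum of a Gaussian process and classical tools apply; see Chen \cite{Ch} and, for a recent use of the Borell--TIS inequality in dimension one, Kim, Kim and Yi \cite{KKY}. For planar white noise that supremum is infinite. The renormalised operator, first built on the torus by Allez and Chouk \cite{AC}, depends on an \emph{enhanced} noise, which includes a term quadratic in $\xi$.

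The proof in \cite{CvZ} constructs the operator by paracontrolled calculus in Dirichlet and Neumann Besov spaces. It then rescales to weak noise, proves a large deviation principle for the enhanced noise, and analyses the rate function as the box grows. Hsu and Labb\'e \cite{HsL} follow this strategy with regularity structures and reach dimension three. The most elementary version we know is that of Hsu \cite{Hs}, who also allows a magnetic field. It builds the operator from its semigroup by the exponential transform of Hairer and Labb\'e \cite{HaL}, and again obtains the tail from scaling and a large deviation principle for the enhanced noise.

We avoid estimating any rare event of the enhanced noise. On a small box, a typical realisation of the noise is negligible in the following sense: with probability at least $\frac12$, \emph{simultaneously for all potentials $h\ge0$}, the top of the spectrum of $\Delta+\beta\xi+h$ is close to that of $\Delta+h$ (Theorem~\ref{thm:typical}). By \eqref{eqn:lady} the latter is at most $\frac\chi4\|h\|_2^2$. By Gaussian isoperimetry, the noise differs from a typical realisation by a function of $L^2$ norm at most $s$, except with probability $e^{-s^2/2}$. This is already the sharp upper tail bound. Shifting the same typical set by one well-chosen $h$ gives the lower bound. Both steps are carried out for the regularised noise, which is a finite-dimensional Gaussian vector.

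Since probability $\frac12$ is enough, the quadratic term needs only a second moment bound in a Hilbert space. We use no large deviation principle, scaling of the noise, hypercontractivity, paraproduct or fixed point argument. The two long sections \cite[Sections 11 and 12]{CvZ}, which prove convergence of the enhanced noise and match the regularisations on different boxes, are replaced by one variance computation and the remark that these regularisations are contractions of $L^2(\R^2)$ converging strongly to the identity.

Several ingredients are borrowed. The transformed quadratic form of Section~\ref{sec:form} is that of Matsuda and van Zuijlen \cite{MvZ} and of Mouzard and Ouhabaz \cite{MO}, both building on \cite{HaL}. A two-sided comparison of the Anderson form with the form of the Laplacian appears in Mouzard's work on the Weyl law \cite{Mo}. Defining the stochastic terms on the whole plane, for all boxes at once, follows \cite{La,HsL}. Applying isoperimetry to a non-Gaussian functional that is controlled along Cameron--Martin shifts is the idea of the generalised Fernique theorem of Friz and Oberhauser \cite{FO}. Labb\'e \cite{La} used a Cameron--Martin shift to bound the tail from below. The passage from small to large boxes is that of \cite{GK,CvZ}. Our contribution is to combine the comparison in Theorem~\ref{thm:typical} with isoperimetry to get the sharp constant. We do not reprove the other results of \cite{CvZ}, such as the description of the domain or the large deviation principle itself.

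\subsection{Outline}

Section~\ref{sec:main} lists the ingredients and the main theorem, and Section~\ref{sec:proof} derives the tail bounds and the main theorem from them. The ingredients are proved afterwards. Section~\ref{sec:form} contains the deterministic estimates on the quadratic form and Section~\ref{sec:noise} the stochastic estimates. Sections~\ref{sec:boxes} and~\ref{sec:var} contain the classical facts about sub-boxes and about $\chi$.

\subsection{Notation}

We put $Q_L=[0,L]^2$. A \emph{box} of side $L$ is a set $y+Q_L$ with $y\in\R^2$. For a box $B$, the spaces $C_c^\infty(B)$ and $H_0^1(B)$ refer to its interior, and their elements are extended by zero. We write $\|\cdot\|_p$ for the $L^p$ norm, $x^+=\max(x,0)$, $\jb x=(1+|x|^2)^{1/2}$ and $\hat f(k)=\int e^{-\mathrm ik\cdot x}f(x)\dd x$. The Sobolev space $H^s=H^s(\R^2)$ has norm $(2\pi)^{-1}\|\jb\cdot^s\hat f\|_2$. The norm of $C^{1/2}(B)$ is the supremum norm plus the H\"older seminorm. The symbol $\lesssim$ means $\le$ up to a constant factor. For $V\in L^2(B)$ the Dirichlet eigenvalues of $\Delta+V$ are
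\begin{align}\label{eqn:minmax}
\lambda_n(B,V)=\sup_{\cF}\ \inf_{u\in\cF\setminus\{0\}}\frac{\int (Vu^2-|\nabla u|^2)}{\int u^2},
\end{align}
where $\cF$ runs over the $n$-dimensional subspaces of $H^1_0(B)$. We omit the index $n=1$.

\section{Main results}\label{sec:main}

We first define the eigenvalues, then state the ingredients, and end with the main result, Theorem~\ref{thm:main}.

Let $(W(f))_{f\in L^2(\R^2)}$ be white noise, that is, a centred Gaussian family with $\E[W(f)W(f')]=\langle f,f'\rangle$. Fix $\beta>0$ and $c\in\R$. Fix also $\tau\in C_c^\infty(\R^2,[0,1])$, even in each coordinate and equal to $1$ near $0$. Constants may depend on $\beta$, $c$ and $\tau$.

\begin{definition}\label{def:reg}
For a box $S=y+Q_L$ let $(\fn_k^S)_{k\in\N_0^2}$ be the orthonormal basis of $L^2(S)$ obtained by normalising $\prod_{i=1}^2\cos(\frac\pi Lk_i(x_i-y_i))$, extended by zero. The \emph{tiles} of a box $\Gamma$ of side $L$ are the boxes $\Gamma+Lj$, $j\in\Z^2$. For $0<\epsilon\le\min(1,L)$ we put, summing over all tiles $S$ and all $k\in\N_0^2$,
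\begin{align*}
\xi_\epsilon^\Gamma=\sum_{S,k}\tau(\tfrac\epsilon Lk)\,W(\fn_k^S)\,\fn_k^S,\qquad
c_\epsilon=\tfrac1{2\pi}\log\tfrac1\epsilon+c,\qquad
V_\epsilon^\Gamma=\beta\xi_\epsilon^\Gamma-\beta^2c_\epsilon.
\end{align*}
The sum is locally finite, so $V_\epsilon^\Gamma$ is a locally bounded function on $\R^2$.
\end{definition}

\begin{theorem}[See Section~\ref{sec:noise}]\label{thm:construction}
For every box $B$ and $n\in\N$ there is a real random variable $\blambda_n(B,\beta)$ such that, for every box $\Gamma$,
\begin{align*}
\lambda_n(B,V_\epsilon^\Gamma)\to\blambda_n(B,\beta)\qquad\text{in probability as }\epsilon\downarrow0.
\end{align*}
\end{theorem}

\begin{remark}
On $B$, the function $\xi_\epsilon^B$ is the regularised noise of \cite{CvZ}. The eigenvalues denoted there by $\blambda_n(B,\beta)$ are by construction the limits of $\lambda_n(B,V_\epsilon^B)$, for a particular value of $c$ \cite[Theorems 5.4 and 6.4]{CvZ}. So they are almost surely equal to ours. This remark only matches the two definitions, and no proof below uses a result of \cite{CvZ}.
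\end{remark}

Because the limit does not depend on $\Gamma$, the usual relations between eigenvalues on different boxes survive renormalisation.

\begin{theorem}[See Section~\ref{sec:boxes}]\label{thm:boxes}
Let $\Gamma$ be a box and $n\in\N$. The inequalities below hold almost surely.
\begin{enumerate}
\item\label{item:mono} For every box $B\subset\Gamma$, \ $\blambda_n(B,\beta)\le\blambda_n(\Gamma,\beta)\le\blambda(\Gamma,\beta)$.
\item\label{item:disjoint} If $B_1,\dots,B_n\subset\Gamma$ are boxes with disjoint interiors, then the variables $\blambda(B_i,\beta)$ are independent and $\blambda_n(\Gamma,\beta)\ge\min_i\blambda(B_i,\beta)$.
\item\label{item:IMS} For $r>0$, \ $\blambda(\Gamma,\beta)\le\max_z\blambda(z+Q_r,\beta)+2\pi^2r^{-2}$, where $z$ runs over the points of $\frac r2\Z^2$ for which $z+Q_r$ meets $\Gamma$.
\end{enumerate}
\end{theorem}

The constant $\chi$ enters through a deterministic lemma. In \cite{CvZ} the limit is also expressed in terms of
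\begin{align*}
\varrho_1=\inf\big\{\tfrac12\|V\|_2^2:\ L>0,\ V\in L^2(Q_L),\ \lambda(Q_L,V)\ge1\big\}.
\end{align*}

\begin{lemma}[See Section~\ref{sec:var}]\label{lem:var}\leavevmode
\begin{enumerate}
\item\label{item:var_upper} $\lambda(B,h)\le\frac14\chi\|h\|_2^2$ for every box $B$ and $h\in L^2(B)$.
\item\label{item:var_lower} For every $\theta>1$ there is an $R>0$ with the following property. If $B$ has side $r$ and $s\ge R/r$, then some nonnegative $h\in C_c^\infty(B)$ satisfies $\|h\|_2=s$ and $\lambda(B,h)\ge\frac1{4\theta}\chi s^2$.
\item\label{item:var_formula} $2/\varrho_1=\chi=4\sup\{\|\psi\|_4^2-\|\nabla\psi\|_2^2:\psi\in C_c^\infty(\R^2),\ \|\psi\|_2=1\}$.
\end{enumerate}
\end{lemma}

Let $\theta>1$. We call $V\in L^\infty(B)$ \emph{$\theta$-negligible on $B$} if
\begin{align}\label{eqn:negligible}
\lambda(B,\theta^{-1}h)^+\le\lambda(B,V+h)^+\le\lambda(B,\theta h)^+\qquad\text{for all nonnegative }h\in L^\infty(B).
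\end{align}
The next theorem takes the place of the large deviation principle.

\begin{theorem}[See Section~\ref{sec:noise}]\label{thm:typical}
For every $\theta>1$ there is an $r\in(0,1]$ such that, for all boxes $B$ of side $r$ and all $\epsilon\in(0,r]$,
\begin{align*}
\P(V_\epsilon^B\text{ is $\theta$-negligible on }B)\ge\tfrac12.
\end{align*}
\end{theorem}

These ingredients yield the tail on a small box, and from it the main theorem.

\begin{theorem}\label{thm:tail}
Let $\theta>1$ and let $r$ be as in Theorem~\ref{thm:typical}. There is an $s_0>0$ such that, for all boxes $B$ of side $r$ and all $s\ge s_0$,
\begin{align}
\P\big(\blambda(B,\beta)>\tfrac14\theta^2\beta^2\chi s^2\big)&\le e^{-s^2/2},\label{eqn:tail_upper}\\
\P\big(\blambda(B,\beta)\ge\tfrac14\theta^{-3}\beta^2\chi s^2\big)&\ge\tfrac14e^{-s^2/2-2s}.\label{eqn:tail_lower}
\end{align}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.8]{CvZ}}]\label{thm:main}
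Suppose that $\I\subset(1,\infty)$ is countable and unbounded, and that the boxes $y_L+Q_L$, $L\in\I$, increase with $L$. Then for all $\beta>0$ and $n\in\N$,
\begin{align*}
\lim_{L\in\I,\,L\to\infty}\frac{\blambda_n(y_L+Q_L,\beta)}{\log L}=\frac{2\beta^2}{\varrho_1}=\beta^2\chi\qquad\text{almost surely}.
\end{align*}
\end{theorem}

\section{Proof of Theorem~\ref{thm:tail} and Theorem~\ref{thm:main}}\label{sec:proof}

We use two facts about a standard Gaussian vector $g$ in $\R^N$ and a closed set $A\subset\R^N$ with $\P(g\in A)\ge\frac12$. Let $s>0$. First, the Gaussian isoperimetric inequality \cite{Bo,ST} gives
\begin{align}\label{eqn:iso}
\P(\operatorname{dist}(g,A)>s)\le e^{-s^2/2}.
\end{align}
Second, if $|a|\le s$, then $\P(a\cdot g>2s)\le\frac14$ by Chebyshev's inequality. A change of variables therefore gives
\begin{align}\label{eqn:shift}
\P(g\in A+a)=\E\big[\1_A(g)\,e^{-a\cdot g-|a|^2/2}\big]\ge\tfrac14e^{-s^2/2-2s}.
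\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $\epsilon\in(0,r]$ and let $I$ be the finite set of $k\in\N_0^2$ with $\tau(\frac\epsilon rk)\ne0$. For $a\in\R^I$ put
\begin{align*}
Ua=\sum_{k\in I}\tau(\tfrac\epsilon rk)\,a_k\,\fn_k^B,\qquad\Phi(a)=\lambda(B,\beta Ua-\beta^2c_\epsilon).
\end{align*}
Then $\|Ua\|_2\le|a|$, and $\lambda(B,V_\epsilon^B)=\Phi(g)$ for the standard Gaussian vector $g=(W(\fn_k^B))_{k\in I}$. Let
\begin{align*}
A=\{b\in\R^I:\ \beta Ub-\beta^2c_\epsilon\text{ is $\theta$-negligible on }B\}.
\end{align*}
This set is closed, because $\lambda(B,\cdot)$ is $1$-Lipschitz for the supremum norm. By Theorem~\ref{thm:typical}, $\P(g\in A)\ge\frac12$.

$\bullet$ \emph{Upper bound.} Let $b\in A$ and $a\in\R^I$. We use $Ua\le|Ua|$, then \eqref{eqn:negligible}, then Lemma~\ref{lem:var}\ref{item:var_upper}:
\begin{align*}
\Phi(b+a)\le\lambda(B,\theta\beta|Ua|)^+\le\tfrac14\theta^2\beta^2\chi|a|^2.
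\end{align*}
Hence $\Phi(g)\le\frac14\theta^2\beta^2\chi\operatorname{dist}(g,A)^2$. By \eqref{eqn:iso}, the bound \eqref{eqn:tail_upper} holds for $\lambda(B,V_\epsilon^B)$. It passes to the limit $\epsilon\downarrow0$ by Theorem~\ref{thm:construction}.

$\bullet$ \emph{Lower bound.} Put $x=\frac14\theta^{-3}\beta^2\chi s^2$ and $s_0=\theta R/(\beta r)$. Lemma~\ref{lem:var}\ref{item:var_lower}, applied with $\beta s/\theta$ in place of $s$, gives a nonnegative $h\in C_c^\infty(B)$ with $\|h\|_2=s$ and $\lambda(B,\theta^{-1}\beta h)\ge x$. Take $a=(\langle h,\fn_k^B\rangle)_{k\in I}$, so that $|a|\le s$. The cosine coefficients of $h$ are absolutely summable, so $\delta_\epsilon:=\beta\|Ua-h\|_\infty\to0$ as $\epsilon\downarrow0$. By \eqref{eqn:negligible} we have $\Phi\ge x-\delta_\epsilon$ on $A+a$. Thus \eqref{eqn:shift} gives
\begin{align*}
\P\big(\lambda(B,V_\epsilon^B)+\delta_\epsilon\ge x\big)\ge\tfrac14e^{-s^2/2-2s},
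\end{align*}
and \eqref{eqn:tail_lower} follows on letting $\epsilon\downarrow0$.
\end{proof}

As in \cite{CvZ}, dyadic side lengths are treated first. Here the boxes need not be nested.

\begin{theorem}\label{thm:dyadic}
If $\Gamma_m$ is a box of side $2^m$ for each $m\in\N$, then $\blambda_n(\Gamma_m,\beta)/\log2^m\to\beta^2\chi$ almost surely, for every $n\in\N$.
\end{theorem}
\begin{proof}
Fix $\theta>1$ and the corresponding $r$. Write $L=2^m$, with $m$ large.

The maximum in Theorem~\ref{thm:boxes}\ref{item:IMS} involves at most $(2L/r+3)^2$ boxes. So \eqref{eqn:tail_upper} with $s^2=4\theta\log L$ gives
\begin{align*}
\P\big(\blambda_n(\Gamma_m,\beta)>\theta^3\beta^2\chi\log L+2\pi^2r^{-2}\big)\le(2L/r+3)^2L^{-2\theta}.
\end{align*}

Next, $\Gamma_m$ contains $n$ groups of $N=\lfloor\lfloor L/r\rfloor^2/n\rfloor$ boxes of side $r$, all with disjoint interiors. By \eqref{eqn:tail_lower} with $s^2=4\theta^{-1}\log L$, each of these boxes $B$ satisfies $\blambda(B,\beta)\ge\theta^{-4}\beta^2\chi\log L$ with probability at least $p=L^{-2/\theta+o(1)}$. By Theorem~\ref{thm:boxes}\ref{item:disjoint} these events are independent, and one success in each group gives the same lower bound for $\blambda_n(\Gamma_m,\beta)$. Hence
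\begin{align*}
\P\big(\blambda_n(\Gamma_m,\beta)<\theta^{-4}\beta^2\chi\log L\big)\le n(1-p)^N\le n\exp\big(-L^{2-2/\theta+o(1)}\big).
\end{align*}

Both bounds are summable in $m$. Apply the Borel--Cantelli lemma and let $\theta\downarrow1$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The boxes increase, so some point $x_0$ lies in $y_L+Q_L$ for all large $L\in\I$. Let $2^m\le L<2^{m+1}$. Then $y_L+Q_L$ lies in the box of side $2^{m+2}$ centred at $x_0$, and it contains one of the four boxes of side $2^{m-1}$ with a corner at $x_0$. As $\I$ is countable, Theorem~\ref{thm:boxes}\ref{item:mono} holds almost surely for all these inclusions at once. Theorem~\ref{thm:dyadic}, applied to the five sequences of boxes, shows that the limit is $\beta^2\chi$. This equals $2\beta^2/\varrho_1$ by Lemma~\ref{lem:var}\ref{item:var_formula}.
\end{proof}

\section{The quadratic form after the exponential transform}\label{sec:form}

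This section is deterministic, and $B$ denotes a box. Everything rests on one product estimate.

\begin{lemma}\label{lem:product}
For $a\in C^{1/2}(B)$ and $v\in H_0^1(B)$ we have, with an absolute constant,
\begin{align*}
\|av^2\|_{H^{1/4}}\lesssim\|a\|_{C^{1/2}}\|v\|_2^{1/2}\|v\|_{H^1}^{3/2}.
\end{align*}
\end{lemma}
\begin{proof}
Extend $a$ to $\R^2$ by composing it with the nearest point projection onto $B$; this preserves its norm. Write $D_zf=f(\cdot+z)-f$. Since $\|D_zv\|_2\le|z|\|\nabla v\|_2$ and $\|\nabla D_zv\|_2\le2\|\nabla v\|_2$, \eqref{eqn:lady} gives $\|D_zv\|_4\lesssim|z|^{1/2}\|\nabla v\|_2$. Therefore
\begin{align*}
\|D_z(av^2)\|_2\le\|D_za\|_\infty\|v\|_4^2+2\|a\|_\infty\|v\|_4\|D_zv\|_4\lesssim|z|^{1/2}\|a\|_{C^{1/2}}\|v\|_4\|v\|_{H^1}.
\end{align*}
Also $\|av^2\|_2\le\|a\|_\infty\|v\|_4^2$. By Plancherel's theorem,
$\|f\|_{H^{1/4}}^2\lesssim\|f\|_2^2+\int_{|z|\le1}\|D_zf\|_2^2\,|z|^{-5/2}\dd z$.
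So $\|av^2\|_{H^{1/4}}\lesssim\|a\|_{C^{1/2}}\|v\|_4\|v\|_{H^1}$, and we conclude by \eqref{eqn:lady}.
\end{proof}

\begin{definition}
Let $\fX(B)=C^{1/2}(B)\times H^{-1/4}$, with the sum of the norms. For $(Y,Z)\in\fX(B)$ and $v\in H_0^1(B)$ put
\begin{align*}
\cE(v)=\int e^{2Y}|\nabla v|^2-\langle Z,e^{2Y}v^2\rangle,\qquad\cM(v)=\int e^{2Y}v^2.
\end{align*}
With $\cF$ as in \eqref{eqn:minmax}, let $\Lambda_n(Y,Z)=\sup_\cF\inf_{v\in\cF\setminus\{0\}}\big(-\cE(v)/\cM(v)\big)$.
\end{definition}

\begin{lemma}\label{lem:transform}
Let $Y\in C^1(B)$ and $V,Z\in L^\infty(B)$, with $Z$ extended by zero. Suppose that
\begin{align}\label{eqn:riccati}
V=-\Delta Y-|\nabla Y|^2+Z
\end{align}
as distributions in the interior of $B$. Then $v\mapsto u=e^Yv$ is a linear bijection of $H_0^1(B)$, and $\int(|\nabla u|^2-Vu^2)=\cE(v)$. In particular $\lambda_n(B,V)=\Lambda_n(Y,Z)$.
\end{lemma}
\begin{proof}
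The map is a bijection because $e^{\pm Y}\in C^1(B)$. We have
\begin{align*}
e^{2Y}|\nabla v|^2=|\nabla u-u\nabla Y|^2=|\nabla u|^2-\nabla Y\cdot\nabla(u^2)+|\nabla Y|^2u^2.
\end{align*}
Integrate, and use $\int\nabla Y\cdot\nabla(u^2)=-\int u^2\Delta Y$. The last identity extends from $C_c^\infty(B)$ to $H_0^1(B)$ because $\nabla Y$ and $\Delta Y$ are bounded.
\end{proof}

\begin{lemma}\label{lem:continuity}
$\Lambda_n$ is finite and continuous on $\fX(B)$.
\end{lemma}
\begin{proof}
We work in a fixed ball of $\fX(B)$, on which the constants may depend. There $Y\mapsto e^{2Y}$ is bounded and Lipschitz, since $C^{1/2}(B)$ is a Banach algebra. By Lemma~\ref{lem:product} and Young's inequality there is a $\mu>0$ with
\begin{align*}
\cE(v)+\mu\cM(v)\ge\mu^{-1}\|v\|_{H^1}^2.
\end{align*}
In particular $-\infty<\Lambda_n\le\mu$. Let $(Y',Z')$ be at distance $d$ from $(Y,Z)$, with forms $\cE'$ and $\cM'$. Then $\cM'\ge e^{-2d}\cM$, and Lemma~\ref{lem:product} gives $|\cE'(v)-\cE(v)|+|\cM'(v)-\cM(v)|\lesssim d\|v\|_{H^1}^2$. Hence
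\begin{align*}
\frac{\cE'+\mu\cM'}{\cM'}\le(1+Cd)\,e^{2d}\,\frac{\cE+\mu\cM}{\cM}.
\end{align*}
It follows that $\mu-\Lambda_n(Y',Z')\le(1+Cd)e^{2d}(\mu-\Lambda_n(Y,Z))$. The same holds with the two points exchanged, which proves continuity.
\end{proof}

\begin{lemma}\label{lem:small}
For all $\theta>1$ and $M>0$ there is an $r\in(0,1]$ with the following property. If $B$ has side $r$, if $V,Y,Z$ are as in Lemma~\ref{lem:transform}, and if $\|(Y,Z)\|_{\fX(B)}\le M$, then $V$ is $\theta$-negligible on $B$.
\end{lemma}
\begin{proof}
Subtract from $Y$ its value at a corner of $B$. This preserves \eqref{eqn:riccati}, and now $|Y|\le2M\sqrt r$ and $\|e^{2Y}\|_{C^{1/2}}\le C_M$. Lemma~\ref{lem:product} and Poincar\'e's inequality $\|v\|_2\le r\|\nabla v\|_2$ give
\begin{align*}
|\langle Z,e^{2Y}v^2\rangle|\le C_M'\sqrt r\,\|\nabla v\|_2^2.
\end{align*}
Put $\kappa=\sqrt\theta$ and $u=e^Yv$. If $r$ is small enough in terms of $\theta$ and $M$, then
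\begin{align*}
\kappa^{-1}v^2\le u^2\le\kappa v^2,\qquad\kappa^{-1}\|\nabla v\|_2^2\le\cE(v)\le\kappa\|\nabla v\|_2^2.
\end{align*}
By Lemma~\ref{lem:transform} we obtain, for every bounded $h\ge0$,
\begin{align*}
\kappa\int\big(\theta^{-1}hv^2-|\nabla v|^2\big)\le\int\big((V+h)u^2-|\nabla u|^2\big)\le\kappa^{-1}\int\big(\theta hv^2-|\nabla v|^2\big).
\end{align*}
Take positive parts and divide by $\|u\|_2^2$, which lies between $\kappa^{-1}\|v\|_2^2$ and $\kappa\|v\|_2^2$. The supremum over $v\neq0$ gives \eqref{eqn:negligible}.
\end{proof}

\section{Enhanced white noise}\label{sec:noise}

In this section we write $V_\epsilon^\Gamma$ in the form \eqref{eqn:riccati} and prove Theorems~\ref{thm:construction} and~\ref{thm:typical}. We drop the superscript $\Gamma$. Implicit constants do not depend on $\Gamma$ or $\epsilon$.

In the notation of Definition~\ref{def:reg} let
\begin{align*}
T_\epsilon f=\sum_{S,k}\tau(\tfrac\epsilon Lk)\langle f,\fn_k^S\rangle\,\fn_k^S.
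\end{align*}
If $f$ is integrable with compact support, this sum is finite and $\int f\xi_\epsilon=W(T_\epsilon f)$. On $L^2(\R^2)$ the operator $T_\epsilon$ is diagonal in an orthonormal basis, with entries in $[0,1]$ that tend to $1$. So $T_\epsilon$ and $T_\epsilon\otimes T_\epsilon$ are \emph{contractions converging strongly to the identity} as $\epsilon\downarrow0$.

Let $K$ be the product of $-\frac1{2\pi}\log|x|$ and a fixed function in $C_c^\infty(\R^2)$ that equals $1$ on the unit disc. Then $-\Delta K=\delta_0-\phi$ with $\phi\in C_c^\infty(\R^2)$. Since $K\in L^1$ and $|p|^2\hat K=1-\hat\phi$, we have $|\hat K(p)|\lesssim\jb p^{-2}$. Define
\begin{align*}
Y_\epsilon=\beta K*\xi_\epsilon,\qquad Z_\epsilon=|\nabla Y_\epsilon|^2-\beta^2c_\epsilon+\beta\phi*\xi_\epsilon.
\end{align*}
As $\nabla K\in L^1$, the function $Y_\epsilon$ is $C^1$. The triple $V_\epsilon,Y_\epsilon,Z_\epsilon$ satisfies \eqref{eqn:riccati} on every box.

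The first lemma shows that $c_\epsilon$ is the right renormalisation.

\begin{lemma}\label{lem:mean}
The function $\gamma_\epsilon(x)=\E|\nabla Y_\epsilon(x)|^2-\beta^2c_\epsilon$ satisfies $|\gamma_\epsilon|\lesssim1$ on $\R^2$. If $x$ is interior to a tile, then $\gamma_\epsilon(x)$ converges as $\epsilon\downarrow0$ to a constant that depends neither on $x$ nor on $\Gamma$.
\end{lemma}
\begin{proof}
Let $\rho$ be the Schwartz function with $\hat\rho(\pi k)=\tau(k)$. On a tile, $T_\epsilon$ acts by extending a function to the plane through repeated reflection in the sides, and then convolving with $\epsilon^{-2}\rho(\cdot/\epsilon)$. Indeed, this is true for the cosines. So the kernel of $T_\epsilon$ at $(y,y')$ vanishes unless $y$ and $y'$ lie in the same tile, and then it equals $\epsilon^{-2}\sum_{y''}\rho((y-y'')/\epsilon)$. Here $y''$ runs over $y'$ and its mirror images. There is one such point in each tile, and none is closer to $y$ than $y'$.

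Fix $x$, and let $t_\epsilon(w,w')$ be $\epsilon^2$ times the kernel at $(x+\epsilon w,x+\epsilon w')$. Since $|\rho|\lesssim\jb\cdot^{-5}\jb\cdot^{-3}$, $\epsilon\le L$ and $\tau(0)=1$,
\begin{align*}
|t_\epsilon(w,w')|\lesssim\jb{w-w'}^{-5},\qquad\int t_\epsilon(w,w')\dd w'=1.
\end{align*}
If $x$ is interior to a tile, the mirror images stay at a positive distance from $x$, so $t_\epsilon(w,w')\to\rho(w-w')$.

Put $F_\epsilon(w)=\epsilon(\nabla K)(-\epsilon w)$. Then $|F_\epsilon(w)|\lesssim|w|^{-1}$ and $|\nabla F_\epsilon(w)|\lesssim|w|^{-2}$, and $F_\epsilon(w)$ equals $F(w):=w/(2\pi|w|^2)$ for $|w|\le1/\epsilon$. By a change of variables,
\begin{align*}
\E|\nabla Y_\epsilon(x)|^2=\beta^2\|T_\epsilon[(\nabla K)(x-\cdot)]\|_2^2=\beta^2\|G_\epsilon\|_2^2,\qquad G_\epsilon(w):=\int t_\epsilon(w,w')F_\epsilon(w')\dd w'.
\end{align*}
The integral $\int\jb{w-w'}^{-3}(1+|w'|^{-1})\dd w'$ is bounded in $w$, so $|G_\epsilon|\lesssim1$. For $|w|\ge1$ we also have
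\begin{align*}
\jb{w-w'}^{-2}\,|F_\epsilon(w')-F_\epsilon(w)|\lesssim|w|^{-2}(1+|w'|^{-1}).
\end{align*}
This follows from the gradient bound if $|w-w'|\le|w|/2$, and from $\jb{w-w'}^{-2}\lesssim|w|^{-2}$ otherwise. Hence $|G_\epsilon(w)-F_\epsilon(w)|\lesssim|w|^{-2}$ for $|w|\ge1$, and altogether
\begin{align}\label{eqn:dominated}
\Big||G_\epsilon(w)|^2-\1_{\{|w|\ge1\}}|F_\epsilon(w)|^2\Big|\lesssim\jb w^{-3}.
\end{align}
The right-hand side is integrable, and
\begin{align*}
\int_{|w|\ge1}|F_\epsilon|^2=\int_{|z|\ge\epsilon}|\nabla K|^2=\tfrac1{2\pi}\log\tfrac1\epsilon+\int_{|z|\ge1}|\nabla K|^2.
\end{align*}
This proves $|\gamma_\epsilon|\lesssim1$. If $x$ is interior to a tile, then $G_\epsilon\to\rho*F$ pointwise. The second claim follows by dominated convergence and \eqref{eqn:dominated}.
\end{proof}

We need two standard facts for the fluctuations. The first is the fractional Sobolev embedding $W^{5/8,16}(B)\subset C^{1/2}(B)$ \cite[Theorem 8.2]{DPV}: for continuous $f$,
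\begin{align}\label{eqn:sobolev}
\|f\|_{C^{1/2}(B)}^{16}\le C_B\Big(\int_B|f|^{16}+\int_B\int_B\frac{|f(x)-f(x')|^{16}}{|x-x'|^{12}}\dd x\dd x'\Big).
\end{align}
The second concerns the double Wiener integral $I_2$ \cite[Section 1.1.2]{Nu}. It is a linear map on $L^2(\R^2\times\R^2)$ with $\E|I_2(A)|^2\le2\|A\|_2^2$, and $I_2(f\otimes f)=W(f)^2-\|f\|_2^2$ for real $f$.

\begin{theorem}\label{thm:noise}
For every box $B$, the pair $(Y_\epsilon,\1_BZ_\epsilon)$ converges in probability in $\fX(B)$ as $\epsilon\downarrow0$, and the limit does not depend on $\Gamma$. Moreover $\E\|(Y_\epsilon,\1_BZ_\epsilon)\|_{\fX(B)}\lesssim1$, uniformly over boxes $B$ of side at most $1$.
\end{theorem}
\begin{proof}
Write
\begin{align*}
\1_BZ_\epsilon=\1_B\gamma_\epsilon+\beta\1_B(\phi*\xi_\epsilon)+\Xi_\epsilon,\qquad\Xi_\epsilon:=\1_B\big(|\nabla Y_\epsilon|^2-\E|\nabla Y_\epsilon|^2\big).
\end{align*}
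We prove both claims term by term. For $\1_B\gamma_\epsilon$ they hold in $L^2\subset H^{-1/4}$, by Lemma~\ref{lem:mean}.

$\bullet$ \emph{The linear terms.} Let $J$ be $K$ or $\phi$, and put $J_x=J(x-\cdot)$. Since $|\hat J(p)|\lesssim\jb p^{-2}$, Plancherel's theorem gives $\|J_x-J_{x'}\|_2\lesssim|x-x'|^{3/4}$. In particular the Gaussian field $X(x)=W(J_x)$ has a continuous version. We have $(J*\xi_\epsilon)(x)=W(T_\epsilon J_x)$, and $\E W(f)^{16}$ is a constant multiple of $\|f\|_2^{16}$. So by \eqref{eqn:sobolev},
\begin{align*}
\E\|J*\xi_\epsilon-X\|_{C^{1/2}(B)}^{16}\lesssim C_B\Big(\int_B\|(T_\epsilon-1)J_x\|_2^{16}\dd x+\int_B\int_B\frac{\|(T_\epsilon-1)(J_x-J_{x'})\|_2^{16}}{|x-x'|^{12}}\dd x\dd x'\Big).
\end{align*}
Both integrands are uniformly bounded and tend to zero pointwise, which proves convergence. The same estimate with $T_\epsilon$ in place of $T_\epsilon-1$, on a box of side $1$ containing $B$, gives the uniform bound.

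$\bullet$ \emph{The quadratic term.} For $k\in\R^2$ consider the integrable, compactly supported function
\begin{align*}
A_k(y,y')=\int_Be^{-\mathrm ik\cdot x}\,\nabla K(x-y)\cdot\nabla K(x-y')\dd x.
\end{align*}
Its Fourier transform at $(p,q)$ is $\widehat{\1_B}(k+p+q)\,\widehat{\nabla K}(-p)\cdot\widehat{\nabla K}(-q)$. By Plancherel's theorem,
\begin{align*}
\|A_k\|_2^2\lesssim\big(|\widehat{\1_B}|^2*\jb\cdot^{-2}*\jb\cdot^{-2}\big)(k).
\end{align*}
H\"older's inequality with exponents $5$ and $\frac54$, followed by Young's convolution inequality, gives
\begin{align}\label{eqn:HS}
\int\jb k^{-1/2}\|A_k\|_2^2\dd k\lesssim\|\jb\cdot^{-1/2}\|_5\,\|\widehat{\1_B}\|_2^2\,\|\jb\cdot^{-2}\|_{10/9}^2\lesssim|B|.
\end{align}
Expanding the finite sum that defines $\nabla Y_\epsilon$ on $B$ shows that $\hat\Xi_\epsilon(k)=\beta^2I_2((T_\epsilon\otimes T_\epsilon)A_k)$. As $T_\epsilon\otimes T_\epsilon$ is a contraction, \eqref{eqn:HS} gives $\E\|\Xi_\epsilon\|_{H^{-1/4}}^2\lesssim|B|$. If $T'_\delta$ and $\Xi'_\delta$ are built from a second box $\Gamma'$, possibly equal to $\Gamma$, then
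\begin{align*}
\E\|\Xi_\epsilon-\Xi'_\delta\|_{H^{-1/4}}^2\lesssim\int\jb k^{-1/2}\|(T_\epsilon\otimes T_\epsilon-T'_\delta\otimes T'_\delta)A_k\|_2^2\dd k.
\end{align*}
This tends to zero as $\epsilon,\delta\downarrow0$, by \eqref{eqn:HS} and dominated convergence. So $\Xi_\epsilon$ converges, and its limit does not depend on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
By Lemma~\ref{lem:transform}, $\lambda_n(B,V_\epsilon^\Gamma)=\Lambda_n(Y_\epsilon,\1_BZ_\epsilon)$. Now apply Theorem~\ref{thm:noise} and Lemma~\ref{lem:continuity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Take $\Gamma=B$. By Theorem~\ref{thm:noise} and Markov's inequality there is an $M$, the same for all $\epsilon$ and all boxes $B$ of side at most $1$, such that $\|(Y_\epsilon,\1_BZ_\epsilon)\|_{\fX(B)}\le M$ with probability at least $\frac12$. Choose $r$ by Lemma~\ref{lem:small}.
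\end{proof}

\section{Comparing eigenvalues on different boxes}\label{sec:boxes}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
The variable $\blambda(B,\beta)$ is the limit of $\lambda(B,V_\epsilon^B)$, so it is almost surely a function of $(W(f))_{f\in L^2(B)}$. This gives the independence in \ref{item:disjoint}.

By Theorem~\ref{thm:construction}, it suffices to prove the inequalities for the single locally bounded potential $V=V_\epsilon^\Gamma$, used on all the boxes. Part \ref{item:mono} is then immediate from \eqref{eqn:minmax}. For \ref{item:disjoint}, take $\cF$ in \eqref{eqn:minmax} to be spanned by one nonzero function from each $H_0^1(B_i)$.

Part \ref{item:IMS} is the IMS localisation formula, used as in \cite{GK,CvZ}. For $z\in\frac r2\Z^2$ define the Lipschitz function
\begin{align*}
\eta_z(x)=\1_{z+Q_r}(x)\prod_{i=1}^2\sin\big(\tfrac\pi r(x_i-z_i)\big).
\end{align*}
Then $\sum_z\eta_z^2=1$ and $\sum_z|\nabla\eta_z|^2=2\pi^2r^{-2}$ almost everywhere. For $u\in H_0^1(\Gamma)$ with $\|u\|_2=1$ it follows that
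\begin{align*}
\int\big(Vu^2-|\nabla u|^2\big)-\frac{2\pi^2}{r^2}=\sum_z\int\big(V(\eta_zu)^2-|\nabla(\eta_zu)|^2\big)\le\sum_z\lambda(z+Q_r,V)\,\|\eta_zu\|_2^2.
\end{align*}
The weights $\|\eta_zu\|_2^2$ sum to $1$ and vanish unless $z+Q_r$ meets $\Gamma$.
\end{proof}

\section{The variational constant}\label{sec:var}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
\ref{item:var_upper} For $u\in H_0^1(B)$ with $\|u\|_2=1$, the Cauchy--Schwarz inequality and \eqref{eqn:lady} give
\begin{align*}
\int\big(hu^2-|\nabla u|^2\big)\le\sqrt\chi\,\|h\|_2\|\nabla u\|_2-\|\nabla u\|_2^2\le\tfrac14\chi\|h\|_2^2.
\end{align*}

\ref{item:var_lower} For $\psi\in C_c^\infty(\R^2)$ with $\|\psi\|_2=1$ put $\psi_t=t\psi(t\,\cdot)$. Then $\|\psi_t\|_2=1$ and
\begin{align*}
\sup_{t>0}\big(\|\psi_t\|_4^2-\|\nabla\psi_t\|_2^2\big)=\sup_{t>0}\big(t\|\psi\|_4^2-t^2\|\nabla\psi\|_2^2\big)=\frac{\|\psi\|_4^4}{4\|\nabla\psi\|_2^2}.
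\end{align*}
As $C_c^\infty(\R^2)$ is dense in $H^1(\R^2)$, this proves the second equality in \ref{item:var_formula}. So we can choose $\psi$ with $\|\psi\|_4^2-\|\nabla\psi\|_2^2\ge\chi/(4\theta)$, and after a translation $\psi\in C_c^\infty(Q_R)$ for some $R$. Let $B=y+Q_r$ and $s\ge R/r$. Then $v=\psi_s(\cdot-y)$ and $h=sv^2/\|v\|_4^2$ belong to $C_c^\infty(B)$, we have $\|h\|_2=s$, and
\begin{align*}
\lambda(B,h)\ge s\|v\|_4^2-\|\nabla v\|_2^2=s^2\big(\|\psi\|_4^2-\|\nabla\psi\|_2^2\big)\ge\frac{\chi s^2}{4\theta}.
\end{align*}

\ref{item:var_formula} It remains to compute $\varrho_1$. Part \ref{item:var_upper} gives $\varrho_1\ge2/\chi$. Part \ref{item:var_lower}, with $s^2=4\theta/\chi$ and a large box, gives $\varrho_1\le2\theta/\chi$ for every $\theta>1$.
\end{proof}

\end{document}
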